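\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[round,comma]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\farm}[2]{\begin{tikzpicture}[scale=0.85]
\node (n0) at (0,0) {$0$}; \node (n4) at (2,0) {$4$};
\node (n1) at (1.3,1.1) {$1$}; \node (n2) at (2.7,1.1) {$2$};
\node (n3) at (2,2.2) {$3$}; \node at (1.3,-0.8) {#1};
\draw[->] (n0)--(n4); \draw[->] (n1)--(n4); \draw[->] (n2)--(n4);
#2 \end{tikzpicture}}

\begin{document}
\title[Subjective Causality with Arbitrary Graphs]{Subjective Causality with Arbitrary Graphs and Multiple Outcomes}
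\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An agent evaluates her actions by fitting a directed acyclic graph (DAG) to observational data. Ellis and Thysen determined what her choices reveal about the DAG when it has no v-colliders and she cares about one variable. We remove both restrictions. With one outcome, her most frequent choices reveal exactly the outcome, her utility, and the Markov equivalence class of a subgraph that we call the core. With several outcomes, they reveal one core for each group of outcomes that interact in her utility, once redundant outcomes have been dropped. Under logit choice, identification holds for every utility function, even when her own choices generate the data.
\end{abstract}
\maketitle

\section{Introduction}

Two people who see the same data may act differently because they disagree about what causes what. An analyst who wants to predict or change their behavior needs to learn these beliefs, but often observes only what they choose. This paper determines how much of a causal model can be learned in this way, without restricting the shape of the model or the number of variables that the person cares about.

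We work in the framework of \citet{ET}, which builds on \citet{Pearl1995} and \citet{Spiegler2016}. A decision maker (DM) has a causal model given by a directed acyclic graph (DAG). She fits it to a dataset and most often takes the action that it predicts to be best. Theorem 1 of Ellis and Thysen shows that her choices identify the confounders in her DAG and its minimal causal paths to the outcome. It assumes that there is one outcome and that the DAG is \emph{perfect}, meaning that any two direct causes of a variable are themselves linked. They remark that their ideas should extend to imperfect DAGs, without stating a result, and they pose the case of several outcomes as an open question.

Perfection excludes the familiar mistake of treating two causes as unrelated. Consider a farmer who decides whether to use fertilizer. She thinks that her yield depends on fertilizer, rainfall and pests. In her data, fertilizer was assigned at random and temperature is equally likely to be high or low. Given temperature, rainfall and pests each match it with probability $0.9$, independently of each other. Fertilizer raises the chance of a high yield from $0.5$ to $0.6$ when rainfall and pests match each other, and lowers it to $0.2$ when they do not.

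If the farmer regards rainfall and pests as unrelated ($R_1$ in Figure \ref{fig}), she estimates the effect of fertilizer to be $0.5(0.1)-0.5(0.3)=-0.1$. If she thinks that temperature drives both ($R_2$), her estimate is $0.82(0.1)-0.18(0.3)=0.028$. The two beliefs lead to opposite choices. Yet the DAGs have the same v-colliders, and the same paths to the outcome from the action and from the parents in those v-colliders. So it is not enough to treat such parents as additional confounders.

\begin{figure}[h]
\caption{Four causal models of fertilizer ($0$), rainfall ($1$), pests ($2$), temperature ($3$) and yield ($4$)}\label{fig}
\centering
\farm{$R_1$}{}\quad
\farm{$R_2$}{\draw[->] (n3)--(n1); \draw[->] (n3)--(n2);}\quad
\farm{$R_3$}{\draw[->] (n1)--(n3); \draw[->] (n3)--(n2);}\quad
\farm{$R_4$}{\draw[->] (n3)--(n1); \draw[->] (n3) to[bend right=40] (n0);}
\end{figure}

Our first result covers every DAG. Erase the edges into the action, and then repeatedly delete any variable, other than the action and the outcome, that is childless in some Markov equivalent DAG. We call what remains the \emph{core}. Theorem \ref{thm:one} shows that two DMs make the same choices if and only if they have the same outcome, the same utility up to an affine transformation, and Markov equivalent cores. The result uses only the most frequent choice from pairs of actions, and it holds even if all variables are binary.

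Our second result answers the question about several outcomes. Beliefs about the links between outcomes matter when those outcomes interact in the DM's utility. Theorem \ref{thm:many} shows that choices reveal one core for each maximal group of interacting outcomes. There is one obstruction: some outcomes may only rescale the DM's utility differences, and so never change a choice. We give a finite test for this, and show that it is the only obstruction. Our third result, Theorem \ref{thm:endo}, shows that under logit choice the same objects are identified for any utility function, even if the dataset is generated by the DM's own behavior.

\subsection*{Related literature}

The closest work is \citet{ET}, whose setting and questions we adopt. We also borrow their devices of making variables independent in the data and of treating many-valued variables as binary. Their proofs use junction trees of perfect DAGs, which are not available here. The survey of \citet{ABT} records a further result, that one dataset identifies the DAG when utility is known, choice is logit and there are no v-colliders. Corollary \ref{cor} removes the last of these conditions. \citet{Schenone} identifies a causal model from preferences over arbitrary interventions, whereas our DM controls only one variable.

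\citet{VP} and \citet{Chickering} characterize when two DAGs fit every dataset in the same way. The deletion rule that defines the core comes from work on collapsibility: see \citet{MM} for decomposable models, \citet{KK} and \citet{XG} for DAGs, and \citet{Deng} for minimal collapsible sets and causal effects. A similar rule appears in \citet{DT}. We claim no novelty for the rule or for the fact that it preserves predictions (Lemma \ref{lem:core}). That literature compares a DAG with its own subgraphs. Our contribution is a converse for two unrelated DAGs, when only the outcomes, and indeed only the sign of an expected utility difference, are observed.

\citet{GPR} reduce a DAG while preserving a causal effect, and \citet{Freni} verify whether a given formula identifies one. Both consider distributions that are consistent with the graph. Our DM applies her graph to every dataset, including those that contradict it.

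\section{Model}

\subsection{Primitives}
The DM's actions lie in a set $\X_0$ with at least two elements. There are $n$ other variables, and variable $j$ takes values in a finite set $\X_j\subset\mathbb R$ with at least two elements. Let $N=\{0,\dots,n\}$, $\X_A=\prod_{j\in A}\X_j$ and $\X_{-0}=\X_{N\setminus\{0\}}$. A \emph{dataset} $q$ is a full-support distribution on $S_q\times\X_{-0}$, where $S_q$ is a finite set of actions. We write $q(x_A)$ for its marginals. The analyst observes $\rho(c,q)$, the probability that the DM picks $c\in S_q$ given the dataset $q$.

\subsection{Causal Graphs}
For a DAG $R$ on $N$, let $R(j)$ be the set of parents of $j$. Two nodes are \emph{adjacent}, or \emph{neighbors}, if an edge joins them. A \emph{v-collider} is a configuration $i\to k\leftarrow j$ whose two parents $i$ and $j$ are not adjacent. Two DAGs are \emph{Markov equivalent} if they have the same nodes, adjacencies and v-colliders. Given $q$, the DAG predicts that the action $x_0$ leads to $x\in\X_{-0}$ with probability
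\[
q_R(x\mid do(x_0))=\prod_{j=1}^n q(x_j\mid x_{R(j)}).
\]
Edges into $0$ play no role in this formula, and $R^*$ denotes $R$ without them. For a utility function $u$, let $U_q(c)=\sum_x u(x)\,q_R(x\mid do(c))$.

\subsection{Subjective Causality Representation}
A \emph{model} $(R,u,Y)$ consists of a DAG $R$, a set of \emph{outcomes} $Y\subseteq N\setminus\{0\}$ at least one of which descends from $0$, and a function $u:\X_Y\to\mathbb R$ that is strictly increasing in each argument. We regard $u$ as a function on $\X_{-0}$ when convenient.

\begin{defn}
A model is a \emph{subjective causality representation (SCR)} of $\rho$ if $\rho(\cdot,q)$ and $U_q$ have the same maximizers in $S_q$ for every dataset $q$.
\end{defn}

The definition of \citet{ET} is the special case in which $R$ has no v-colliders and $|Y|=1$.

\section{Revealing the Subjective Causal Model}

We first describe the part of a DAG that matters for predictions about a set of variables $T$.

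\begin{defn}
A node $v\neq0$ is \emph{removable} from a DAG if
\begin{enumerate}[(i)]
\item $v$ is not one of the two parents in any v-collider, and
\item any two nonadjacent neighbors of $v$ are both parents of $v$.
\end{enumerate}
The \emph{$T$-core} of $R$ is obtained from $R^*$ by deleting removable nodes outside $T$, one at a time, until there are none.
\end{defn}

\begin{lemma}\label{lem:core}
The $T$-core does not depend on the order of deletion. DAGs with Markov equivalent $T$-cores predict the same distribution of $X_T$ for every dataset and action.
\end{lemma}

With one outcome, the core is precisely what choices reveal about the DAG.

\begin{thm}\label{thm:one}
Let $\rho$ have an SCR $(R,u,\{y\})$. A model $(R',u',\{y'\})$ is also an SCR of $\rho$ if and only if $y'=y$, $u'$ is a positive affine transformation of $u$, and the $\{y\}$-cores of $R$ and $R'$ are Markov equivalent.
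\end{thm}

In Figure \ref{fig}, temperature is removable from $R_1^*$ and $R_4^*$, and their cores coincide. It is not removable from $R_2$ or $R_3$, which are their own cores and are Markov equivalent. Choices therefore reveal whether the farmer thinks that temperature links rainfall to pests. They do not reveal whether she regards it as a common cause or as a mediator.

When $R$ is perfect, a confounder in the sense of Ellis and Thysen forms a v-collider with the action in $R^*$. Theorem \ref{thm:one} treats these v-colliders and all others alike.

\subsection{Implications}
The theorem asks the analyst to observe every dataset, but far less is needed. Choice is \emph{logit} if $\rho(c,q)$ is proportional to $\exp U_q(c)$.

\begin{cor}\label{cor}
Fix two actions $a$ and $b$, and consider SCRs with one outcome.
\begin{enumerate}[(i)]
\item There is a finite list of datasets with $S_q=\{a,b\}$, not depending on the model, on which the most frequent choices determine the outcome and the Markov equivalence class of the core.
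\item If the outcome and $u$ are known and choice is logit, then for almost every $q$ with $S_q=\{a,b\}$, the single number $\rho(a,q)$ determines that class.
\end{enumerate}
\end{cor}

\subsection{Identification}
The central step is the converse of Lemma \ref{lem:core}.

\begin{proposition}\label{prop:pred}
Let $R$ and $R'$ be DAGs and $T\subseteq N\setminus\{0\}$. Then $q_R(x_T\mid do(c))=q_{R'}(x_T\mid do(c))$ for all $q$, $c\in S_q$ and $x_T$ if and only if their $T$-cores are Markov equivalent.
\end{proposition}

The proof recovers the core from its last node backwards. Hold fixed the joint distribution of all variables except a childless one. The prediction is then linear in the rest of the data. We show that the coefficients reveal the parents of that node, together with the DM's prediction about them, so the argument can be repeated with one node fewer.

Two more steps lead from choices to predictions. First, $U_q(a)-U_q(b)$ is a rational function of $q$. We show that, apart from marginal probabilities, each of its irreducible factors occurs once and changes sign. This lets us recover the function up to scale from its sign. Second, a homogeneity argument extracts the predicted distribution from this one expectation. All proofs are in the Appendix.

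\section{Multiple Outcomes}

With several outcomes, the part of the DAG that matters depends on tastes. Suppose that all variables take values in $\{0,1\}$, that the action causes $1$, $2$ and $3$, and that $3$ also causes $1$ and $2$. If $u=x_1+x_2$, the DM needs only the two marginals, and node $3$ lies in neither the $\{1\}$-core nor the $\{2\}$-core. If $u=x_1+x_2+x_1x_2$, she needs the joint distribution, and node $3$ lies in the $\{1,2\}$-core.

The \emph{net utility} of $u$ under $R$ is $\tilde u(x)=u(x)-u(\underline x)$, where $\underline x$ is obtained from $x$ by giving every descendant of $0$ its lowest value. It omits the part of utility that the DM thinks she cannot affect. For a function $w$ and distinct $\xi,\xi'\in\X_j$, write $\partial_jw=w(\cdot,\xi)-w(\cdot,\xi')$. A nonempty set $T$ is an \emph{interaction} of $w$ if $\partial_Tw=(\prod_{j\in T}\partial_j)w$ is not identically zero for some choice of these pairs of values.

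\subsection{Utility differences}
Suppose first that the analyst observes utility differences, as he does under logit choice. Then $u$ need not be monotone. Objects associated with $(R',u')$ carry a prime.

\begin{proposition}\label{prop:card}
Let $R,R'$ be any DAGs and $u,u'$ any functions on $\X_{-0}$. Fix distinct actions $a,b$. The following are equivalent:
\begin{enumerate}[(i)]
\item $U_q(a)-U_q(b)=U'_q(a)-U'_q(b)$ whenever $S_q=\{a,b\}$;
\item $U_q-U'_q$ is constant on $S_q$ for every dataset $q$;
\item $\tilde u=\tilde u'$, and the $T$-cores of $R$ and $R'$ are Markov equivalent for every maximal interaction $T$ of $\tilde u$.
\end{enumerate}
\end{proposition}

\subsection{Most frequent choices}
The sign of a utility difference can carry less information than its size. With binary variables, the DAG $0\to1\to2$ and $u=2x_1+x_2$, the difference $U_q(a)-U_q(b)$ equals
\[
\bigl[q(X_1{=}1\mid a)-q(X_1{=}1\mid b)\bigr]\,\bigl[2+q(X_2{=}1\mid X_1{=}1)-q(X_2{=}1\mid X_1{=}0)\bigr].
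\]
The second factor is always positive, so the DM chooses as if she cared only about $X_1$. The same happens if node $2$ is isolated and $u=(1+x_1)(1+x_2)$.

To describe such cases, let $G$ be the \emph{ancestral graph} of the model, the subgraph of $R^*$ induced by the outcomes and their ancestors. A set $L$ of its nodes is \emph{closed} if $0\notin L$ and $L$ contains the children in $G$ of each of its members. A \emph{specification} $g$ for $L$ lists a conditional distribution $g_j(\cdot\mid x_{G(j)})$ for each $j\in L$. It induces the following utility over the other variables:
\begin{equation}\label{eq:ug}
u_g=\sum_{x_L}u(x)\prod_{j\in L}g_j(x_j\mid x_{G(j)}).
\end{equation}
We write $\bar u$ for $u_g$ when every $g_j$ is uniform.

\begin{defn}
A nonempty closed set $L$ is \emph{redundant} if it contains no child of $0$ and the net utilities of the functions $u_g$, over all full-support $g$, are positive multiples of one another. A model is \emph{irreducible} if it has no redundant set.
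\end{defn}

This is a finite test. Since $u_g$ is multilinear in $g$, it suffices to check that the deterministic specifications give nonnegative multiples of one net utility. In both examples above, $\{2\}$ is redundant.

\begin{proposition}\label{prop:reduce}
\begin{enumerate}[(i)]
\item If $L$ is redundant, then $(R,\bar u,Y\setminus L)$ is a model with fewer outcomes that represents the same choice rules as $(R,u,Y)$.
\item Every model with one outcome is irreducible. So is every model in which all outcomes descend from $0$ and each variable $j\neq0$ has at least three values.
\end{enumerate}
\end{proposition}

Any SCR can thus be made irreducible in at most $|Y|-1$ steps. After that, nothing else stands in the way of identification.

\begin{thm}\label{thm:many}
Let $\rho$ have an irreducible SCR $(R,u,Y)$. An irreducible model $(R',u',Y')$ is also an SCR of $\rho$ if and only if $\tilde u=\alpha\tilde u'$ for some $\alpha>0$ and the $T$-cores of $R$ and $R'$ are Markov equivalent for every maximal interaction $T$ of $\tilde u$.
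\end{thm}

Together with Proposition \ref{prop:reduce}, the theorem decides whether any two models lead to the same choices.

Strict monotonicity cannot be relaxed to weak monotonicity. Take binary variables, let $0$, $2$ and $3$ be the parents of $1$, and let $u=x_1x_2x_3$. Adding the edge $2\to3$ changes the core, and neither DAG has a redundant set. But the edge only changes the predicted probability that $X_2=X_3=1$, which is a positive factor of every utility difference.

\section{Endogenous Datasets}

Following \citet{Spiegler2016} and \citet{ET}, now let the DM's own behavior produce her data. Each action $c$ is a full-support lottery on $\X_{-0}$, and all such lotteries are available as actions. Facing a finite menu $S$, she picks $c$ with probability $\rho(c,S)$, which generates the dataset $q(c,x)=\rho(c,S)c(x)$. A pair $(R,u)$ is an \emph{Endogenous SCR} of $\rho$ if, for every menu, $\rho(c,S)$ is proportional to $\exp U_q(c)$ at this dataset. We allow any DAG and any $u:\X_{-0}\to\mathbb R$.

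The analyst now sees only datasets that solve a fixed point equation, and he does not know which solution is selected. He nevertheless learns as much as before.

\begin{thm}\label{thm:endo}
Let $\rho$ have an Endogenous SCR $(R,u)$. Then $(R',u')$ is also an Endogenous SCR of $\rho$ if and only if condition (iii) of Proposition \ref{prop:card} holds.
\end{thm}

\section{Discussion}

Proposition \ref{prop:pred} can also be read as a statistical result. It characterizes when two DAGs give the same plug-in estimate of an interventional distribution from every full-support contingency table. Adding an isolated action gives the corresponding criterion for the fitted marginal of any set of variables.

Our results concern identification. We do not extend the axiomatic characterization in Theorem 2 of \citet{ET}, and axioms for imperfect DAGs remain to be found. We also do not give an efficient way to construct the datasets in Corollary \ref{cor}(i).

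\appendix
\section{Proofs omitted from the main text}

\subsection{Notation}
Fix two actions $a$ and $b$. Unless stated otherwise, $\X_0=S_q=\{a,b\}$. A \emph{graph} is a DAG $G$ on a set $V\subseteq N$ that contains $0$, in which $0$ has no parents. We write $G[A]$ for the subgraph induced by $A\cap V$, and $G-s$ and $B-s$ for the result of deleting $s$. A \emph{sink} is a childless node. Every graph with more than one node has a sink other than $0$. A graph is \emph{$B$-reduced} if all of its removable nodes lie in $B$.

A node is \emph{active} if it is $0$ or a descendant of $0$, and a set is active if it contains an active node. A function $w$ on $\X_V$, which may depend on the action, is \emph{null} if it does not depend on any active node. Let $\sigma(a)=1$, $\sigma(b)=-1$ and
\[
\nu_G(x_V)=\sigma(x_0)\prod_{j\in V-0}q(x_j\mid x_{G(j)}),\qquad
D_{G,w}=\sum_{x_V}w(x_V)\,\nu_G(x_V).
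\]
Write $\nu_G(x_B)$ for the marginals of $\nu_G$. All of these are rational functions of $q$, and $D_{R^*,u}=U_q(a)-U_q(b)$.

The \emph{slices} of $q$ at a node $s$ are the arrays $r_\xi=q(\cdot,\xi)$ for $\xi\in\X_s$. Their sum $p$ is the marginal of $q$ on $N-s$. Given $p$, any one slice ranges over the open set $\{r:0<r<p\}$. A function of $q$ \emph{ignores} $s$ if it depends only on $p$, and otherwise it \emph{involves} $s$. If $s\neq0$ is a sink with parent set $Q$, then
\begin{equation}\label{eq:sink}
\nu_G(x_V)=\frac{\nu_{G-s}(x_{V-s})}{q(x_Q)}\,q(x_Q,x_s).
\end{equation}
So for fixed $p$, $D_{G,w}$ is linear in the slices at $s$. It equals $D_{G-s,w}$ if $w$ does not depend on $x_s$.

\subsection{Preliminary Lemmas}

\begin{proof}[Proof of Lemma \ref{lem:core}]
Redirect every edge at a node $v\neq0$ so that it points into $v$. This creates no cycle. It destroys the v-colliders in which $v$ is a parent, creates one for each pair of nonadjacent neighbors that were not both parents, and affects no others. Hence $v$ is removable if and only if the redirected graph is Markov equivalent to the original. Note also that sinks other than $0$ are removable, that removability depends only on adjacencies and v-colliders, and that it passes to induced subgraphs containing $v$.

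Let $K$ be the set of nodes left by one complete sequence of deletions. If another sequence deleted a node of $K$, the first such node would be removable from $R^*[K]$, which is impossible. By symmetry, both sequences leave $K$.

An edge $i\to j$ is \emph{covered} if $G(j)=G(i)\cup\{i\}$. By Theorem 2 of \citet{Chickering}, any two Markov equivalent DAGs are connected by a sequence of reversals of covered edges. Under either orientation, $i$ and $j$ together contribute $q(x_i,x_j\mid x_{G(i)})$ to $\prod_{k\in V}q(x_k\mid x_{G(k)})$. So Markov equivalent graphs give the same product and, after dividing by $q(x_0)$, the same predictions. This holds for any number of actions. A removable node outside $T$ can therefore be turned into a sink and summed out without changing the prediction about $X_T$. Hence a DAG and its $T$-core make the same prediction, and the lemma follows.
\end{proof}

Call two points $x,x'\in\X_N$ \emph{linked} if the coordinates at which they differ are the nodes of a directed path in $G$ that starts at $0$. The path may consist of $0$ alone.

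\begin{lemma}\label{lem:null}
\begin{enumerate}[(i)]
\item If $x$ and $x'$ are linked and $q$ converges to a distribution with support $\{x,x'\}$, then $D_{G,w}\to\sigma(x_0)(w(x)-w(x'))$.
\item If $w$ is null, then $D_{G,w}\equiv0$. If $D_{G,w}$ vanishes on all datasets with some given value of $q(a)$, then $w$ is null.
\end{enumerate}
In particular, for each $x_B$, $\nu_G(x_B)\not\equiv0$ if and only if $B$ is active.
\end{lemma}

\begin{proof}
(i) For $j\in V-0$, the two points cannot agree on $G(j)$ and differ at $j$. So $q(x_j\mid x_{G(j)})\to1$, and the prediction for the action $x_0$ concentrates on $x$. The same holds for $x'$.

(ii) If $w$ is null, sum out the descendants of $0$ in reverse topological order, and then use $\sigma(a)+\sigma(b)=0$. Conversely, (i) shows that $w$ takes equal values at linked points. In particular, it does not depend on $x_0$. Let $x'$ and $x''$ differ only at a descendant $j$ of $0$. Choose $x$ to differ from $x'$ exactly on a directed path from $0$ to $j$, with $x_j=x''_j$. Then $x$ is linked to both points, so $w(x')=w(x'')$.
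\end{proof}

\begin{lemma}\label{lem:sink}
Let $s\neq0$ be a sink of $G$ with parent set $Q$, and let $H=G-s$.
\begin{enumerate}[(i)]
\item A node of $H$ outside $Q$ is removable from $H$ if and only if it is removable from $G$.
\item If $v\in Q$ is removable from $H$ and its set of neighbors in $H$ is $Q-v$, then $v$ is removable from $G$.
\item If $G$ is $B$-reduced and $B$ is active, then $s\in B$, the set $C=(B\cup Q)-s$ is active in $H$, and $H$ is $C$-reduced.
\end{enumerate}
\end{lemma}

\begin{proof}
A node outside $Q$ has the same neighbors and lies in the same v-colliders in both graphs, which gives (i). In (ii), $s$ is adjacent to all other neighbors of $v$, and $v$ is adjacent to all other parents of $s$. So restoring $s$ violates neither condition for removability. For (iii), sinks are removable, an active $s$ has an active parent, and (i) shows that $H$ is $C$-reduced.
\end{proof}

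The next lemma lists some functions that can be formed from the $u_g$ in \eqref{eq:ug}. Here $G$ is any graph, and $L$ may contain children of $0$.

\begin{lemma}\label{lem:switch}
Let $L$ be closed, $A=V\setminus L$, and $y\in L$ a sink. Let $B$ be the set of nodes in $A$ that have a child in $L$ which is $y$ or an ancestor of $y$. For every $\eta\in\X_V$ and every $\partial_y$, the linear span of the functions $u_g$ with full-support $g$ contains $u(\cdot,\eta_L)$ and
\[
w_\eta(x_A)=\one[x_B=\eta_B]\;\partial_yu(x_A,\eta_{L-y}).
\]
If $y$ is active, then $B$ is active in $G[A]$.
\end{lemma}

\begin{proof}
By continuity, the span contains $u_g$ for deterministic $g$. Setting $x_L=\eta_L$ gives the first function.

For the second, set $x_j=\eta_j$ for each $j\in L-y$ that is not an ancestor of $y$. For each ancestor $j\in L$ of $y$, set $x_j=\eta_j$ if all its parents agree with $\eta$, and give it some other value otherwise. Then all parents of $y$ agree with $\eta$ exactly when $x_B=\eta_B$, and in that event $x_{L-y}=\eta_{L-y}$. Take two such specifications that give $y$ the two values defining $\partial_y$ in that event, and a common value otherwise. The difference of their utilities is $w_\eta$.

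Finally, on a directed path from $0$ to $y$, the node just before the first node in $L$ belongs to $B$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:pred}}
In the setting of Lemma \ref{lem:sink}(iii), put $\omega(x_C)=\nu_H(x_C)/q(x_Q)$. This function ignores $s$. Fix $p$ and $x_B$, and let $r$ be the slice $r_{x_s}$. By \eqref{eq:sink}, $\nu_G(x_B)$ is the linear form
\begin{equation}\label{eq:form}
\nu_G(x_B)=\sum_{z\in\X_{N-s}}\one[z_{Q\cap B}=x_{Q\cap B}]\;\omega(x_{B-s},z_{Q\setminus B})\;r(z).
\end{equation}
By Lemma \ref{lem:null}, no value of $\omega$ is zero for a dense set of $p$. We compare coefficients in \eqref{eq:form} at such $p$. The resulting identities extend to all $p$ by continuity.

\begin{lemma}\label{lem:ratio}
Let $G$ be $B$-reduced, where $B\subseteq V$ is active, and let $v\in P\subseteq B$. Suppose that for every dataset, the function $x_B\mapsto\nu_G(x_B)/q(x_P)$ does not vary with $x_v$. Then $v$ is removable and its set of neighbors is $P-v$.
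\end{lemma}

\begin{proof}
If $0\in B$, the ratio has the sign of $\sigma(x_0)$. So $v\neq0$. We use induction on $|V|$. Choose a sink $s\neq0$, and define $Q,H,C,\omega$ as above.

\emph{Case 1: $s\notin P$.} Then $q(x_P)$ depends only on $p$. So the coefficients in \eqref{eq:form}, divided by $q(x_P)$, do not vary with $x_v$. If $v$ were in $Q$, their support would vary with $x_v$. Hence $v\notin Q$, and $\nu_H(x_C)/q(x_P)$ does not vary with $x_v$. The induction hypothesis and Lemma \ref{lem:sink}(i) give the conclusion.

\emph{Case 2: $s\in P$.} Now $q(x_P)=\sum_z\one[z_{P-s}=x_{P-s}]\,r(z)$ is also a linear form in $r$. We claim that the ratio $\theta(x_B)=\nu_G(x_B)/q(x_P)$ depends on $q$ only through $p$. If $v=s$, summing the numerator and denominator over $x_s$ gives $\theta=\nu_H(x_{B-s})/q(x_{P-s})$, as required. If $v\neq s$, two values of $x_v$ give an identity $\Lambda/\ell=\Lambda'/\ell'$ between ratios of linear forms in $r$. The forms $\ell$ and $\ell'$ have disjoint supports, so $\ell$ divides $\Lambda$. This proves the claim.

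Comparing coefficients in $\nu_G(x_B)=\theta(x_B)q(x_P)$ yields
\[
Q\cap B=P-s\qquad\text{and}\qquad\omega(x_C)=\theta(x_B).
\]
Suppose that $\omega$ does not vary with $x_j$, for some $j\in Q$. By the induction hypothesis, applied to $H$ with the sets $Q\subseteq C$, $j$ is removable from $H$ and has neighbors $Q-j$ there. By Lemma \ref{lem:sink}(ii), it is removable from $G$.

This observation applies to every $j\in Q\setminus B$. Since $G$ is $B$-reduced, there is no such $j$, and $Q=P-s$. If $v=s$, we are done. Otherwise the observation applies to $j=v$, which is therefore removable from $G$ with neighbors $(Q-v)\cup\{s\}=P-v$.
\end{proof}

\begin{lemma}\label{lem:main}
Let $G$ and $G'$ be graphs on $V$ and $V'$, and let $T\subseteq V\cap V'$ be active in $G$. If there is a constant $\kappa\neq0$ with $\nu_G(x_T)=\kappa\,\nu_{G'}(x_T)$ for all $q$ and $x_T$, then the $T$-cores of $G$ and $G'$ are Markov equivalent.
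\end{lemma}

\begin{proof}
We use induction on $(|V\cup V'|,|T|)$, ordered lexicographically. By Lemma \ref{lem:core}, we may replace both graphs by their $T$-cores. By Lemma \ref{lem:null}, each subset of $T$ is active in both graphs or in neither. If $T=\{0\}$, both graphs consist of the node $0$. Otherwise, choose a sink $t\neq0$ of $G$. It lies in $T$.

We first show that $t$ is removable from $G'$. Suppose that $T-t$ is active. Summing out $x_t$ and using the induction hypothesis, the $(T-t)$-cores of the two graphs have the same nodes. That of $G$ omits $t$, so $G'$ has a removable node outside $T-t$. As $G'$ is $T$-reduced, this node is $t$. Suppose instead that $T-t$ is not active, so that $t$ is active. If $t$ had a child in $G'$, some sink of $G'$ would descend from $t$. That sink would be an active member of $T-t$. So $t$ is a sink of $G'$.

After passing to a Markov equivalent graph, we may thus assume that $t$ is a sink of both graphs, with parent sets $Q$ and $Q'$. Compare the coefficients in \eqref{eq:form}, with $B=T$ and $s=t$. Their supports give $Q\cap T=Q'\cap T$, and their values give
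\[
\omega(x_{T-t},z_{Q\setminus T})=\kappa\,\omega'(x_{T-t},z_{Q'\setminus T}).
\]
If $j\in Q\setminus Q'$, then $j\notin T$ and $\omega$ does not vary with coordinate $j$. Lemma \ref{lem:ratio}, applied to $G-t$, and Lemma \ref{lem:sink}(ii) then show that $j$ is removable from $G$, a contradiction. By symmetry, $Q=Q'$.

It follows that $\nu_{G-t}(x_C)=\kappa\,\nu_{G'-t}(x_C)$ for $C=(T\cup Q)-t$. By Lemma \ref{lem:sink}(iii), $C$ is active and both $G-t$ and $G'-t$ are their own $C$-cores. They are Markov equivalent by the induction hypothesis. Restoring the sink $t$, which has the same parents in both, preserves Markov equivalence.
\end{proof}

Sufficiency in Proposition \ref{prop:pred} is Lemma \ref{lem:core}. For necessity, apply Lemma \ref{lem:main} to the active set $T\cup\{0\}$, noting that $\nu_{R^*}(x_0,x_T)=\sigma(x_0)\,q_R(x_T\mid do(x_0))$. \qed

\subsection{Proof of Proposition \ref{prop:card}}
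Let $G$ and $G'$ be the graphs $R^*$ and $(R')^*$.

\begin{lemma}\label{lem:diff}
If $D_{G,w}=D_{G',w'}$, then for all $t\neq0$, $\zeta\in\X_t$ and $\partial_t$, the same identity holds for the pair $\one[x_t=\zeta]\,\partial_tw$ and $\one[x_t=\zeta]\,\partial_tw'$.
\end{lemma}

\begin{proof}
Take slices at $t$ and fix $p$. We have $\nu_G(x_{-t},\xi)=M_G(x_{-t};r_\xi)$, where the rational function $M_G$ does not depend on $\xi$. It is homogeneous of degree one in the slice, because the factor of $t$ has degree one and every other factor has degree zero. The same is true for $G'$. Let $\xi,\xi'$ be the values that define $\partial_t$, and put
\[
\Phi(r)=\sum_{x_{-t}}\bigl[\partial_tw(x_{-t})\,M_G(x_{-t};r)-\partial_tw'(x_{-t})\,M_{G'}(x_{-t};r)\bigr].
\]
The conclusion of the lemma is that $\Phi(r_\zeta)=0$.

Evaluate $D_{G,w}-D_{G',w'}=0$ at $q$ and at the dataset with $r_\xi$ and $r_{\xi'}$ exchanged. Subtracting gives $\Phi(r_\xi)=\Phi(r_{\xi'})$. Letting any other slices tend to zero, we get $\Phi(r)=\Phi(p-r)$ for $0<r<p$. This is then an identity of rational functions, and homogeneity turns it into $\Phi(r)=-\Phi(r-p)$.

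For $r>0$, the rational function $\phi(\tau)=\Phi(r+\tau p)$ is continuous on $[0,\infty)$ and satisfies $\phi(\tau+1)=-\phi(\tau)$. It has infinitely many zeros, so it vanishes identically. In particular, $\Phi(r)=0$.
\end{proof}

We need two facts about interactions. First, every function is a constant plus a sum of functions, each depending only on the variables in one of its maximal interactions. To see this, let $E_j$ set $x_j$ to its lowest value, and expand the identity operator as $\prod_j(E_j+(1-E_j))$. Second, every maximal interaction $T$ of a net utility $\tilde u$ is active. Otherwise, a nonzero $\partial_T\tilde u$ would vanish when all descendants of $0$ take their lowest values. It would then vary with some descendant, contradicting maximality.

[(iii) $\Rightarrow$ (ii)] The function $u-\tilde u$ adds the same amount to the utility of every action, and so does $u'-\tilde u'$. By the first fact and Lemma \ref{lem:core}, $\tilde u$ has the same expectation under both DAGs.

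[(ii) $\Rightarrow$ (i)] This is immediate.

[(i) $\Rightarrow$ (iii)] We have $D_{G,\tilde u}=D_{G',\tilde u'}$. Let $T$ be maximal among the sets that are interactions of $\tilde u$ or of $\tilde u'$. By symmetry, suppose that it is an interaction of $\tilde u$, so that it is active in $G$. Choose $\partial_T$ with $\partial_T\tilde u\not\equiv0$. By maximality, $\partial_T\tilde u$ and $\partial_T\tilde u'$ are constants $\beta\neq0$ and $\beta'$. Applying Lemma \ref{lem:diff} once for each $t\in T$ gives
\[
\beta\,\nu_G(x_T)=\beta'\,\nu_{G'}(x_T)\quad\text{for all }x_T.
\]
The left side is not identically zero, so $\beta'\neq0$. By Lemma \ref{lem:main}, the $T$-cores are Markov equivalent. Thus $\tilde u$ and $\tilde u'$ have the same maximal interactions, and the DAGs make the same predictions about each of them.

It follows that $D_{G,\tilde u'}=D_{G',\tilde u'}=D_{G,\tilde u}$, so $\tilde u-\tilde u'$ is null in $G$. If $j$ lies in an interaction, then $\nu_G(x_j)=\nu_{G'}(x_j)$, so $j$ is active in both graphs or in neither. Hence $\tilde u$ and $\tilde u'$ both vanish when the descendants of $0$ in $G$ take their lowest values. A null function with this property is zero. \qed

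\subsection{Proof of Proposition \ref{prop:reduce}}
(i) Take a dataset with any number of actions, and let $g$ consist of its conditional distributions $q(x_j\mid x_{G(j)})$ for $j\in L$. None of them conditions on the action. Summing out $x_L$ shows that $U_q$ is the predicted expectation of $u_g$. So $U_q$ is a positive affine transformation of the predicted expectation of $\bar u$, and the two have the same maximizers. Since $u$ is not null, Lemma \ref{lem:null} shows that $\bar u$ is not null. Hence $Y\setminus L$ is active and $(R,\bar u,Y\setminus L)$ is a model. Finally, $L$ contains a sink of the ancestral graph, which is an outcome.

(ii) By (i), a redundant set contains one outcome and omits another. This proves the first claim. For the second, suppose that $L$ is redundant, and apply Lemma \ref{lem:switch} to a sink $y\in L$. The set $B$ contains an active node $m$, and $m\neq0$ because $L$ contains no child of $0$. Choose $\eta$ and $\eta'$ so that $\eta_m$ and $\eta'_m$ are distinct and neither is the lowest value of $\X_m$. Then $w_\eta$ and $w_{\eta'}$ are nonzero, have disjoint supports, and equal their own net utilities. But the net utilities of functions in the span of the $u_g$ are all proportional, a contradiction. \qed

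\subsection{Sufficiency for Theorems \ref{thm:one} and \ref{thm:many}}
For Theorem \ref{thm:many}, apply Proposition \ref{prop:card} to $(R,u)$ and $(R',\alpha u')$. With one outcome $y$, the net utility is $u-\min u$ and its only interaction is $\{y\}$. Such a model is irreducible by Proposition \ref{prop:reduce}. So both directions of Theorem \ref{thm:one} are special cases of Theorem \ref{thm:many}. \qed

\subsection{Necessity for Theorems \ref{thm:one} and \ref{thm:many}}
Signs take values in $\{-,0,+\}$. A node $s\neq0$ is \emph{pivotal} for $(G,u)$ if $D_{G,u}$ has different signs at two datasets with the same marginal on $N-s$. The pair $(G,u)$ is \emph{regular} if two conditions hold:
\begin{itemize}
\item $u$ depends only on an active set $Y\subseteq V-0$, and is strictly increasing in each of these variables;
\item every sink of $G$ lies in $Y$ and is pivotal.
\end{itemize}
We show that the sign of $D_{G,u}$ determines it up to scale for regular pairs, and then that irreducible models are regular.

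Treat the entries of $q$ as indeterminates. A \emph{marginal} is one of the linear forms $q(x_A)$, including the total mass $q(x_\emptyset)$. Each $D_{G,w}$ is homogeneous of degree zero, and is a polynomial divided by a product of marginals. A \emph{prime} is an irreducible real polynomial that is not a scalar multiple of a marginal. We say that a power of a prime divides $D_{G,w}$ if it divides the numerator.

We use three elementary facts about polynomials.
\begin{enumerate}[(F1)]
\item If a nonzero $D_{G,w}$ ignores $s$, then so does every prime that divides it. To see this, take $p$ and all but one of the slices at $s$ as coordinates.
\item A polynomial that ignores every node in $J$ is a polynomial in the marginal of $q$ on $N\setminus J$. Indeed, it is unchanged by adding an array whose sum over some $x_j$ with $j\in J$ is zero. Such arrays span all arrays whose sum over $x_J$ is zero.
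\item If a prime $\Pi$ takes both signs on the open positive orthant, then it divides every polynomial $F$ that vanishes at its zeros in that orthant. Indeed, choose linear coordinates $(\tau,z)$ so that $\Pi$ changes sign along a segment in the orthant parallel to the $\tau$-axis. For all $z$ in an open set, $\Pi$ and $F$ have a common zero $(\tau,z)$. If $\Pi$ did not divide $F$, Gauss's lemma and B\'ezout's identity in $\mathbb R(z)[\tau]$ would give a polynomial combination of them that is a nonzero polynomial in $z$ alone. It would vanish on that open set, which is impossible.
\end{enumerate}

\begin{lemma}\label{lem:factor}
If $(G,u)$ is regular, then every prime that divides $D_{G,u}$ divides it exactly once and takes both signs on datasets.
\end{lemma}

\begin{proof}
Let $\Pi^e$ divide $D_{G,u}$, where $\Pi$ is a prime and $e\geq1$. By (F1), $\Pi$ ignores the nodes outside $V$. It is homogeneous and is not a multiple of the total mass, so by (F2) it involves some node. Choose a node $k$ that $\Pi$ involves, such that it involves no descendant of $k$. Let $L$ be the set of descendants of $k$, and $A=V\setminus L$. Then $\Pi$ is a polynomial in the marginal of $q$ on $A$. Let $\mathcal W$ be the linear space of functions $w$ on $\X_A$ such that $\Pi^e$ divides $D_{G[A],w}$.

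We claim that $u_g\in\mathcal W$ for every specification $g$ for $L$. Write $M\,D_{G,u}=\Pi^eF$, where $M$ is a product of marginals. For full-support $g$, substitute $q(x_A)\prod_{j\in L}g_j(x_j\mid x_{G(j)})$ for $q(x_V)$, and make the variables outside $V$ uniform and independent. This leaves $\Pi$ unchanged and turns $D_{G,u}$ into $D_{G[A],u_g}$. Each factor of $M$ becomes a linear form whose coefficients are polynomials in $g$. At the uniform $g$, this form is a nonzero multiple of a marginal, and so is not a multiple of $\Pi$. Hence for a dense set of $g$, no factor of $M$ becomes a multiple of $\Pi$, and $u_g\in\mathcal W$. The claim follows because $\mathcal W$ is closed. In particular, $\mathcal W$ contains the functions in Lemma \ref{lem:switch}.

Suppose that $k=0$. Then $0$ is isolated in $G[A]$, so every $D_{G[A],w}$ ignores $0$. For a sink $y\in L$, the function $w_\eta$ is not null, because $B$ is active and $\partial_yu$ is never zero. By (F1), $\Pi$ ignores $0$, a contradiction.

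So $k\neq0$, and $k$ is a sink of $G[A]$. Take slices at $k$, and use $p$ and all but one slice as coordinates. By \eqref{eq:sink}, each $D_{G[A],w}$ has degree at most one in these slices. Each case below exhibits a non-null member of $\mathcal W$. Since $\Pi$ involves $k$, it follows that $e=1$, that $\Pi$ is affine in the slices, and that
\[
D_{G[A],w}=\gamma_w\Pi\quad\text{for all }w\in\mathcal W.
\]
Here $\gamma_w$ ignores $k$, is finite at every dataset, and is not identically zero if $w$ is not null. Let $\Pi_\xi(p)$ be the value of $\Pi$ when $r_\xi=p$ and the other slices are zero. By \eqref{eq:sink},
\begin{equation}\label{eq:vertex}
D_{G[A]-k,\,w(\cdot,\xi)}=\gamma_w\Pi_\xi\quad\text{for all }w\in\mathcal W.
\end{equation}

\emph{Case 1: $L$ is empty.} Then $u\in\mathcal W$ is not null, and $D_{G,u}=\gamma_u\Pi$. Since $k$ is a sink of $G$, it is pivotal. So $\Pi$ has different signs at two datasets with the same $p$. It is affine on the line through them, and hence takes both strict signs on a slightly longer segment.

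\emph{Case 2: $L$ contains an active node.} Choose an active sink $y\in L$. The set $B$ of Lemma \ref{lem:switch} is active and contains $k$. So every $w_\eta$ is non-null, and $w_\eta(\cdot,\xi)=0$ for $\xi\neq\eta_k$. Since $\eta$ is arbitrary, \eqref{eq:vertex} gives $\Pi_\xi\equiv0$ for every $\xi$. Being affine, $\Pi$ vanishes when all slices equal $p/|\X_k|$. For almost every $p$ it is not constant in the slices, so it takes both signs near that point.

\emph{Case 3: $L$ is nonempty and contains no active node.} Choose a sink $y\in L$. Then $k\in B$, and $B$ is not active. If every $\partial_yu$ were null, $u$ would differ by a null function from a function that does not depend on $x_y$. Then $D_{G,u}$ would ignore $y$, although $y$ is pivotal. So some $\partial_yu$ varies with an active node, which lies in $A\setminus B$. Hence some $w_\eta$ is not null.

As in Case 2, $\Pi_\xi\equiv0$ for $\xi\neq\eta_k$. Now apply \eqref{eq:vertex} to $w=u(\cdot,\eta_L)$. It shows that $u$ becomes null in $G[A]-k$ when we fix $x_k=\xi$ and $x_L=\eta_L$. But that graph contains all active nodes, and $u$ is strictly increasing in one of them. So this case cannot occur.
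\end{proof}

\begin{lemma}\label{lem:scale}
If $(G,u)$ and $(G',u')$ are regular, and $D=D_{G,u}$ and $D'=D_{G',u'}$ have the same sign at every dataset, then $D=\alpha D'$ for a constant $\alpha>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:factor} and (F3), the same primes divide $D$ and $D'$, each exactly once. So on datasets, $D=\lambda D'$ with
\[
\lambda=\alpha\prod_{A\neq\emptyset}\ \prod_{\xi\in\X_A}q(X_A=\xi)^{e(A,\xi)},
\]
where $\alpha>0$ and the exponents are integers. We show that all exponents are zero.

\emph{Sets with at least two nodes.} Let $A$ be a largest set with some $e(A,\xi)\neq0$, and suppose that $|A|\geq2$. Exchanging the two pairs if necessary, assume $e(A,\xi)>0$. Take a directed path in $G$ from $0$ that stops at the first node of $Y$ that it meets. Choose points $x,x'$ that differ exactly on this path, with $x_A\neq\xi$ and $x'_A\neq\xi$. If some $i\in A$ is off the path, take $x_i=x'_i\neq\xi_i$. Otherwise, pick distinct $i,j\in A$ and take $x_i\neq\xi_i$ and $x'_j\neq\xi_j$. Note that $u(x)\neq u(x')$.

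Form a dataset with weight $1$ on $x$ and on $x'$, weight $\epsilon$ on each point where $X_A=\xi$, and weight $\delta$ on each remaining point, and then normalize. By Lemma \ref{lem:null}(i), for a small fixed $\delta$, $|D|$ is bounded away from zero over all $\epsilon\leq\delta$. As $\epsilon\to0$, a marginal tends to zero only if its event is contained in $\{X_A=\xi\}$. By the choice of $A$, the only such marginal with a nonzero exponent is $q(X_A=\xi)$. So $\lambda\to0$. Since $D'$ is bounded, $D\to0$, a contradiction.

\emph{Single nodes.} For a set $I\ni0$, consider the datasets in which each variable outside $I$ is independent of all the others. On them, $D=D_{G[I],\hat u}$, where $\hat u$ is the expectation of $u$ over the variables outside $I$. By Lemma \ref{lem:null}, $D$ is nonzero at some such dataset if and only if $G[I]$ contains a directed path from $0$ to $Y$. So $G$ and $G'$ have the same minimal sets $I$ with this property. Fix one. Then $G[I]$ is a directed path from $0$ to a node $y$, has no other edges, and meets $Y$ only in $y$. Likewise, $G'[I]$ is such a path from $0$ to some $y'$.

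Let $\pi_j$ be any full-support distribution on $\X_j$, for $j\in N$. Let $h_0$ be a nonzero function on $\X_0$ with mean zero under $\pi_0$, and for $j\neq0$ let $h_j(x_j)=\pm(x_j-E_{\pi_j}X_j)$. For small $\epsilon>0$, define the dataset
\[
q(x)=\prod_{j\in N}\pi_j(x_j)\Bigl(1+\epsilon\sum_{i,j\in I,\ i<j}h_i(x_i)h_j(x_j)\Bigr).
\]
Its one-variable marginals are the $\pi_j$, and $q(x_j\mid x_i)=\pi_j(x_j)(1+\epsilon h_i(x_i)h_j(x_j))$ for distinct $i,j\in I$. Taking expectations backwards along the path gives
\[
D=\epsilon^{|I|-1}\bigl(h_0(a)-h_0(b)\bigr)\,E_{\pi_y}[h_y\hat u]\prod_{j\in I\setminus\{0,y\}}\Var_{\pi_j}(X_j)\neq0.
\]
The same formula holds for $D'$, with $y'$ and $\hat u'$. If $y\neq y'$, changing the sign of $h_y$ would change the sign of $D$ but not that of $D'$. Hence $y=y'$, and
\[
\alpha\prod_{j\in N}\prod_{\xi\in\X_j}\pi_j(\xi)^{e(\{j\},\xi)}=\lambda=\frac{\Cov_{\pi_y}(X_y,\hat u)}{\Cov_{\pi_y}(X_y,\hat u')}.
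\]
The ratio $\Cov_{\pi_y}(X_y,\hat u)/\Var_{\pi_y}(X_y)$ is a weighted average of difference quotients of $u$ in $x_y$. It therefore lies between two positive constants that do not depend on the $\pi_j$. The same holds for $u'$. So $\lambda$ is bounded above and away from zero. Letting one $\pi_j(\xi)$ tend to zero, with all other probabilities bounded away from zero, shows that $e(\{j\},\xi)=0$.
\end{proof}

\begin{lemma}\label{lem:regular}
If $(R,u,Y)$ is irreducible and $G$ is its ancestral graph, then $(G,u)$ is regular.
\end{lemma}

\begin{proof}
Every sink of $G$ is an outcome. Suppose that some sink is not pivotal. Let $A$ consist of $0$, the pivotal nodes and their ancestors. Then $L=V\setminus A$ is nonempty and closed. We show that it is redundant.

Replacing a variable in $L$ by an independent uniform one does not change the sign of $D_{G,u}$. Doing so for each of them in turn shows that the sign depends only on the marginal of $q$ on $A$. Therefore,
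\begin{equation}\label{eq:sign}
D_{G[A],u_g}\text{ and }D_{G,u}\text{ have the same sign, for every full-support }g.
\end{equation}
In particular, $\bar u$ is not null, so $Y\cap A$ is active and $0$ is not a sink of $G[A]$. Every sink of $G[A]$ is thus pivotal. It also lies in $Y$, since otherwise $D_{G[A],\bar u}$ would ignore it. So $(G[A],\bar u)$ is regular.

Suppose that $L$ contains a child of $0$. Then for some sink $y\in L$, the set $B$ of Lemma \ref{lem:switch} contains $0$. At the uniform dataset, $D_{G,u}=0$, so $D_{G[A],w_\eta}=0$ by \eqref{eq:sign} and linearity. But $w_\eta$ is nonzero, does not change sign, and vanishes for one of the two actions. So $D_{G[A],w_\eta}\neq0$, a contradiction.

Call a full-support $g$ \emph{increasing} if $g_j(X_j\geq\xi\mid x_{G(j)})$ is strictly increasing in each parent of $j$, for all $j\in L$ and all $\xi\in\X_j$ other than the lowest. These specifications form a nonempty open set. Given one, sum out the nodes of $L$ in reverse topological order. At each stage, the resulting function is strictly increasing in every remaining node that is an outcome or a parent of a node already summed out, and it depends on no other node. This property is preserved because the next node to be summed out is itself an outcome or such a parent.

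So for increasing $g$, \eqref{eq:sign} shows that $(G[A],u_g)$ is regular. By Lemmas \ref{lem:scale} and \ref{lem:null}, $u_g-\alpha_g\bar u$ is null for some number $\alpha_g$. Since $u_g$ is a polynomial in $g$, it lies in the span of $\bar u$ and the null functions for every $g$. For full-support $g$, \eqref{eq:sign} gives $\alpha_g>0$. Hence $L$ is redundant, contradicting irreducibility.
\end{proof}

Now let two irreducible models represent $\rho$, with ancestral graphs $G$ and $G'$. At each dataset with $S_q=\{a,b\}$, both $D_{G,u}$ and $D_{G',u'}$ have the sign of $\rho(a,q)-\rho(b,q)$. By Lemmas \ref{lem:regular} and \ref{lem:scale}, $D_{G,u}=\alpha D_{G',u'}$ for some $\alpha>0$. Proposition \ref{prop:card}, applied to $(R,u)$ and $(R',\alpha u')$, completes the proof. \qed

\subsection{Proof of Corollary \ref{cor}}
(i) Split each $\X_j$, $j\neq0$, into its highest value and the rest. Turn a dataset over the resulting binary variables into one over the original variables by drawing values uniformly and independently within cells. On such a dataset, $U_q(a)-U_q(b)$ is a positive multiple of the corresponding difference in the binary problem, so its sign does not depend on $u$. By Theorem \ref{thm:one} for binary variables and two actions, any two pairs $(R,y)$ with different outcomes or inequivalent cores give different signs at some such dataset. There are finitely many pairs.

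(ii) Logit choice reveals $U_q(a)-U_q(b)$. By Proposition \ref{prop:card}, inequivalent cores give different rational functions of $q$. Finitely many distinct rational functions take distinct values almost everywhere. \qed

\subsection{Proof of Theorem \ref{thm:endo}}
Sufficiency follows from Proposition \ref{prop:card}(ii). For necessity, describe a two-action dataset by the pair of lotteries $z$ and the probability $s$ of the first action. Let $D(s,z)$ and $D'(s,z)$ be the two utility differences. For every pair $z$ of distinct lotteries, the observed choice probability $s\in(0,1)$ satisfies
\begin{equation}\label{eq:fix}
\log\frac{s}{1-s}=D(s,z)=D'(s,z).
\end{equation}
By Proposition \ref{prop:card}, it suffices to show that $D\equiv D'$. Suppose not. By symmetry, assume $D\not\equiv0$.

Let $F$ be the square-free part of the numerator of $D-D'$, viewed as a polynomial in $s$. Take an open ball of pairs of distinct lotteries on which its leading coefficient and discriminant do not vanish. On this ball, the real roots of $F$ are finitely many analytic algebraic functions $s_i(z)$. At each $z$, one of them solves \eqref{eq:fix}. So some $s_i$ solves it on a set of positive measure and hence, by analyticity, on a smaller ball.

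On that ball, both $\phi(z)=D(s_i(z),z)$ and $e^{\phi(z)}=s_i(z)/(1-s_i(z))$ are algebraic. If $\phi$ were not constant, restricting it to a line and inverting it locally would show that the exponential function is algebraic on an interval, which is false. So $\phi$ is constant, and $s_i$ equals a constant $s^*$. The rational function $D(s^*,\cdot)$ is then constant everywhere. It vanishes when the two lotteries coincide, so it is zero. By Lemma \ref{lem:null}(ii), $u$ is null and $D\equiv0$, a contradiction. \qed

\end{document}
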